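\documentclass[a4paper,11pt]{amsart}
\usepackage[left=1.0in,right=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{ThmInt}{Theorem}
\renewcommand{\theThmInt}{\Alph{ThmInt}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Set}[Thm]{Setup}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\DeclareMathOperator{\Ddim}{Ddim}
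\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HT}{HT}
\DeclareMathOperator{\ks}{ks}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Diagonal dimension and fields of definition]{The diagonal dimension of a variety\\ and its field of definition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the upper bound $2\dim X$ for the diagonal dimension of a smooth projective variety $X$ is attained in every dimension, for instance by very general abelian varieties and by very general hypersurfaces which are not Fano. This was known for curves, by a theorem of Olander. From dimension two on, the answer depends on the field of definition: a complex curve $C$ is defined over a number field if and only if $C\times C$ has diagonal dimension at most $3$.
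\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Since Beilinson's work on projective spaces \cite{Bei}, resolutions of the diagonal by box products $F\boxtimes G$ have been a basic tool for describing the bounded derived category $\Db(X)$ of a smooth projective variety $X$. If direct summands are allowed, such a resolution always exists. Its minimal length is the \emph{diagonal dimension} $\Ddim(X)$ of Ballard and Favero \cite{BF}. It is a derived invariant and it bounds the Rouquier dimension of $\Db(X)$ from above. If $X$ has dimension $n$, then by \cite{Ro,BF}
\begin{equation}\label{eqn:bounds}
n\leq\Ddim(X)\leq 2n.
\end{equation}

The lower bound is attained by many rational varieties, and in particular by all smooth projective toric varieties \cite{FH,HHL}. Much less is known at the other end. Elagin and Lunts conjectured that a curve of positive genus has diagonal dimension $2$ \cite{EL}, and this was proved by Olander \cite{Ol}. In higher dimension this leaves two questions. Is the upper bound in \eqref{eqn:bounds} sharp? Is it attained, as it is for curves, whenever $H^n(X,\cO_X)\neq0$? As far as we know, no variety of dimension $n\geq2$ had been shown to have diagonal dimension $2n$. The difficulty is that a lower bound has to deal with all the possible choices of $F$ and $G$ at once.

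In this paper we work over $\C$ and we answer both questions. The answer to the first one is positive.

\begin{ThmInt}\label{thm:A}
Let $n\geq1$. The equality $\Ddim(X)=2n$ holds for each of the following $n$-dimensional varieties $X$:
\begin{itemize}
\item[{\rm (1)}] a product of $n$ smooth projective curves, none of which is defined over $\Qbar$;
\item[{\rm (2)}] a very general abelian variety with a polarization of any given type;
\item[{\rm (3)}] a very general hypersurface of degree $d\geq n+2$ in $\PP^{n+1}$;
\item[{\rm (4)}] a very general member of $|mH|$, for $m\gg0$, where $H$ is an ample divisor on an arbitrary smooth projective variety of dimension $n+1$.
\end{itemize}
\end{ThmInt}

The genericity assumptions cannot be removed, so the answer to the second question is negative. For powers of a curve, the assumption in (1) is even necessary.

\begin{ThmInt}\label{thm:B}
Let $C$ be a smooth projective complex curve and let $n\geq2$. The following are equivalent:
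\begin{itemize}
\item[{\rm (1)}] $C$ is defined over $\Qbar$;
\item[{\rm (2)}] $\Ddim(C^n)\leq n+\lceil n/2\rceil$;
\item[{\rm (3)}] $\Ddim(C^n)<2n$.
\end{itemize}
\end{ThmInt}

For example, if $E_\lambda$ is the elliptic curve $y^2=x(x-1)(x-\lambda)$, then $\Ddim(E_\lambda\times E_\lambda)=4$ precisely when $\lambda$ is transcendental. It follows that the diagonal dimension is neither additive under products nor constructible in families (Corollary \ref{cor:families}). The jumps can be large: the Fermat hypersurfaces in the families of Theorem \ref{thm:A} (3) have diagonal dimension at most $n+2$.

Theorem \ref{thm:A} is deduced in Section \ref{subsect:proofA} from a general lower bound, Theorem \ref{thm:lower}, which is the core of the paper. A derivation of the field $\C$ defines a first order deformation of $X$ to which all objects and all morphisms of $\Db(X)$ extend. If we deform only the first factor of $X\times X$ in this way, then the cone of any morphism between box products still extends. The diagonal is in general obstructed, and its obstruction class therefore accounts for \emph{two} steps of any resolution, whatever $F$ and $G$ are.

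Derivations of $\C$ are a familiar tool in the theory of algebraic cycles (see, for example, \cite{GG}), and lower bounds by the ghost lemma are standard \cite{Ro}. The idea that a single cohomology class may count twice is that of category weight in Lusternik--Schnirelmann theory. It is due to Fadell and Husseini \cite{FaHu} and was applied to symplectic forms by Rudyak and Oprea \cite{RO}.

The upper bound in Theorem \ref{thm:B} is proved in Section \ref{subsect:proofB}. Here we follow Ballard, Favero and Katzarkov \cite{BFK2}, who bounded the Rouquier dimension of some varieties of Fermat type by comparing them with tensor products of Dynkin quivers. Belyi's theorem \cite{Bel} makes their comparison available for every curve over $\Qbar$. Section \ref{subsect:K3} contains an application to K3 surfaces. We do not determine the exact value of the diagonal dimension for varieties over $\Qbar$.

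\section{Diagonal dimension and retracts}\label{sect:prelim}

This section collects the formal properties of the diagonal dimension and the comparisons between categories that we need. Unless they are introduced as parameter spaces, varieties are smooth, projective and connected over $\C$. All functors are derived.

\subsection{Generation and diagonal dimension}\label{subsect:generation}

Let $D$ be an object of a triangulated category. For $r\geq1$, we denote by $\langle D\rangle_r$ the full subcategory of direct summands of iterated extensions of $r$ objects, each of which is a finite direct sum of shifts of $D$. Thus $\langle D\rangle_2$ consists of the direct summands of cones of morphisms between such sums. By the octahedral axiom, an object of $\langle D\rangle_{r+s}$ is a direct summand of an object $E$ sitting in a distinguished triangle
\begin{equation}\label{eqn:split}
E'\to E\to E'',\qquad E'\in\langle D\rangle_r,\quad E''\in\langle D\rangle_s.
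\end{equation}
We will use the ghost lemma in the following form.

\begin{Lem}\label{lem:ghost}
Let $g_i\colon M_{i-1}\to M_i$, for $1\leq i\leq r$, be morphisms such that $g_i\circ f=0$ for every $f\colon E\to M_{i-1}$ with $E\in\langle D\rangle_2$. Then $g_r\circ\dots\circ g_1\circ f=0$ for every $f\colon E\to M_0$ with $E\in\langle D\rangle_{2r}$.
\end{Lem}

\begin{proof}
We argue by induction, the case $r=1$ being the assumption. A morphism out of a direct summand extends by zero, so we may assume that $E$ sits in a triangle \eqref{eqn:split} with $E'\in\langle D\rangle_2$ and $E''\in\langle D\rangle_{2r-2}$. Then $g_1\circ f$ vanishes on $E'$, and hence factors through a morphism $E''\to M_1$. The latter is killed by $g_r\circ\dots\circ g_2$.
\end{proof}

\begin{Def}[\cite{BF}]\label{def:Ddim}
The \emph{diagonal dimension} $\Ddim(X)$ of a variety $X$ is the least integer $d\geq0$ for which there are $F,G\in\Db(X)$ with
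\[
\cO_\Delta\in\langle F\boxtimes G\rangle_{d+1}\subseteq\Db(X\times X).
\]
\end{Def}

The upper bound in \eqref{eqn:bounds} is obtained by truncating a resolution of $\cO_\Delta$ by sums of box products of line bundles after $2n+1$ terms. The diagonal splits off because $\Ext^{2n+1}$ vanishes between coherent sheaves on $X\times X$.

The definition makes sense for any smooth and proper dg category $\cA$, with the diagonal bimodule in place of $\cO_\Delta$ and with perfect left and right modules in place of $F$ and $G$ (see \cite{EL}). It is invariant under derived Morita equivalence. By \cite{To}, it gives back $\Ddim(X)$ for the standard enhancement of $\Db(X)$. From now on, functors between smooth and proper dg categories are given by perfect bimodules. In the geometric case, these are Fourier--Mukai kernels.

\subsection{Retracts}\label{subsect:retracts}

We compare categories by means of the following relation.

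\begin{Def}\label{def:retract}
Let $\cA$ and $\cB$ be smooth and proper dg categories. We say that $\cA$ is a \emph{retract} of $\cB$, and we write $\cA\prec\cB$, if there are functors $\Phi\colon\cA\to\cB$ and $\Psi\colon\cB\to\cA$ such that the diagonal bimodule of $\cA$ is a direct summand of the bimodule of $\Psi\circ\Phi$.
\end{Def}

This relation is transitive and compatible with tensor products. If there is a fully faithful functor $\cA\to\cB$, then $\cA\prec\cB$, since one can take for $\Psi$ its right adjoint. The next statement is standard (compare \cite{BF,EL}).

\begin{Lem}\label{lem:formal}
Let $\cA$ and $\cB$ be smooth and proper dg categories.
\begin{itemize}
\item[{\rm (1)}] If $\cA\prec\cB$, then $\Ddim(\cA)\leq\Ddim(\cB)$.
\item[{\rm (2)}] We have $\Ddim(\cA\otimes\cB)\leq\Ddim(\cA)+\Ddim(\cB)$.
\item[{\rm (3)}] If $Q$ is a finite quiver without oriented cycles, then the derived category $\Db(Q)$ of its representations has diagonal dimension at most $1$.
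\end{itemize}
\end{Lem}

\begin{proof}
For (1), the assignment $M\mapsto\Psi\circ M\circ\Phi$ is an exact functor from $\cB$-bimodules to $\cA$-bimodules. It sends box products to box products, and it sends the diagonal of $\cB$ to $\Psi\circ\Phi$.

For (2), let $a$ and $b$ be the two diagonal dimensions. The diagonals are direct summands of dg bimodules with filtrations of $a+1$ and $b+1$ steps, whose graded pieces are sums of shifts of a box product. The external tensor product of these bimodules has a filtration of the same kind with $a+b+1$ steps.

For (3), the path algebra $\Lambda$ has the standard bimodule resolution with two terms, indexed by the arrows and by the vertices. Both terms are direct summands of finite sums of copies of $\Lambda\otimes_\C\Lambda$.
\end{proof}

\begin{Lem}\label{lem:covers}
Let $X$ be a variety.
\begin{itemize}
\item[{\rm (1)}] If $\pi\colon Y\to X$ is a surjective and generically finite morphism of varieties, then $\Db(X)\prec\Db(Y)$.
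\item[{\rm (2)}] If a finite group $\Gamma$ acts on $X$, then $\Db(X)\prec\Db([X/\Gamma])$.
\end{itemize}
\end{Lem}

\begin{proof}
In (1), the kernel of $\pi_*\pi^*$ is $\Delta_*\pi_*\cO_Y$. The Jacobian of $\pi$ and the trace map give morphisms
\[
\cO_X\to\pi_*\cO_Y\to\pi_*\omega_{Y/X}\to\cO_X
\]
whose composition is multiplication by $\deg\pi$. Hence $\cO_X$ is a direct summand of $\pi_*\cO_Y$. In (2), let $q\colon X\to[X/\Gamma]$ be the quotient map. The kernel of $q^*q_*$ is the direct sum of the structure sheaves of the graphs of the elements of $\Gamma$, and one of them is $\cO_\Delta$.
\end{proof}

\subsection{Fermat orbifolds}\label{subsect:Fermat}

Let $\mathbf p=(p_0,\dots,p_{n+1})$ be integers with $p_i\geq2$. Let $\mathbb L$ be the abelian group with generators $\vec x_0,\dots,\vec x_{n+1}$ and relations $p_i\vec x_i=p_j\vec x_j$. It grades the ring
\[
R:=\C[x_0,\dots,x_{n+1}]/(x_0^{p_0}+\dots+x_{n+1}^{p_{n+1}}).
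\]
We set $\XX_{\mathbf p}:=[(\Spec R\setminus\{0\})/\Hom(\mathbb L,\C^*)]$. This is the orbifold obtained from $\PP^n$ by extracting roots of orders $p_0,\dots,p_{n+1}$ along $n+2$ hyperplanes in general position. For $n=1$, it is a weighted projective line in the sense of \cite{GL}.

\begin{Prop}\label{prop:Fermat}
If $\sum_i1/p_i\leq1$, then
\[
\Db(\XX_{\mathbf p})\prec\Db(A_{p_0-1})\otimes\dots\otimes\Db(A_{p_{n+1}-1}).
\]
\end{Prop}

\begin{proof}
We combine three known results, all of which can also be found in \cite{HIMO}. First, under our assumption, Orlov's theorem \cite{Or} in its $\mathbb L$-graded form \cite{BFK1} gives an exact fully faithful functor from $\Db(\XX_{\mathbf p})$ to the $\mathbb L$-graded singularity category of $R$. Second, by Futaki--Ueda \cite{FU} (see also \cite{KLM} for $n=1$), this singularity category is equivalent to $\Db(\Lambda)$, where $\Lambda$ is the tensor product of the path algebras of the quivers $A_{p_i-1}$. Third, $\XX_{\mathbf p}$ has a tilting bundle $T$.

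The image of $T$ in $\Db(\Lambda)$ has the same endomorphism algebra as $T$ and has no self-extensions in non-zero degrees. By derived Morita theory, it defines a fully faithful functor $\Db(\XX_{\mathbf p})\to\Db(\Lambda)$ given by a bimodule.
\end{proof}

\section{Derivations and the lower bound}\label{sect:lower}

In this section we attach a deformation of $X$ to each derivation of $\C$, and we bound the diagonal dimension in terms of the products of the corresponding Kodaira--Spencer classes.

\subsection{Kodaira--Spencer classes of derivations: construction and statement}\label{subsect:ks}

Let $\partial\colon\C\to\C$ be a derivation, with no continuity assumption. Put $\C[\epsilon]:=\C[t]/(t^2)$, regarded as a $\C$-algebra in the usual way, and consider the ring homomorphism
\[
\sigma_\partial\colon\C\to\C[\epsilon],\qquad a\mapsto a+\epsilon\,\partial(a).
\]
For a variety $X$, let $X_\partial$ be its base change along $\sigma_\partial$. This scheme is smooth and projective over $\C[\epsilon]$. Its closed fibre is $X$, because $\sigma_\partial$ is the identity modulo $\epsilon$. Hence it is a first order deformation of $X$, and we denote its class by
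\[
\ks(\partial)\in H^1(X,T_X).
\]

\begin{Rem}\label{rmk:retraction}
The projection $\rho\colon X_\partial\to X$ is a flat morphism of schemes which restricts to the identity on the closed fibre. It is not a morphism over $\C$, unless $\partial=0$. Nevertheless, $\rho^*$ extends every object and every morphism of $\Db(X)$ to the category of perfect complexes on $X_\partial$.
\end{Rem}

The classes $\ks(\partial)$ can be computed in families.

\begin{Set}\label{setup}
Let $k\subset\C$ be a countable algebraically closed subfield, let $S$ be a smooth irreducible parameter space over $k$, and let $\cX\to S$ be a smooth projective morphism with connected fibres. Let $s\in S(\C)$ be a point lying over the generic point of $S$, and set $X:=\cX_s$.
\end{Set}

Any complex family over a smooth irreducible base is defined over such a field $k$. The points $s$ as above form the complement of a countable union of proper closed subsets of $S(\C)$. Thus a very general member of the family falls under Setup \ref{setup}.

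\begin{Lem}\label{lem:family}
In Setup \ref{setup}, every class in the image of the Kodaira--Spencer map $T_sS_\C\to H^1(X,T_X)$ is of the form $\ks(\partial)$, for some derivation $\partial$ of $\C$.
\end{Lem}

\begin{proof}
The point $s$ embeds the function field $k(S)$ in $\C$. A tangent vector at $s$ is a $k$-derivation $v\colon k(S)\to\C$. The corresponding first order deformation of $X$ is the base change of the generic fibre along $a\mapsto a+\epsilon\,v(a)$. As we are in characteristic zero, $v$ extends to a derivation $\partial$ of $\C$, and this base change is $X_\partial$.
\end{proof}

Products of Kodaira--Spencer classes will be taken in the graded commutative algebra
\[
\HT^*(X):=\bigoplus_{p,q}H^p(X,\Lambda^qT_X),
\]
in which $H^p(X,\Lambda^qT_X)$ has degree $p+q$. We can now state the main result of this section.

\begin{Thm}\label{thm:lower}
Let $X$ be a variety and let $\partial_1,\dots,\partial_r$ be derivations of $\C$ such that
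\[
\ks(\partial_1)\cdots\ks(\partial_r)\neq0\quad\text{in }H^r(X,\Lambda^rT_X).
\]
Then $\Ddim(X)\geq2r$.
\end{Thm}

Together with Lemma \ref{lem:family} and \eqref{eqn:bounds}, it gives the criterion that we will apply.

\begin{Cor}\label{cor:criterion}
In Setup \ref{setup}, assume that the product of some $r$ classes in the image of the Kodaira--Spencer map at $s$ is non-zero. Then $\Ddim(X)\geq2r$. If $r=\dim X$, then $\Ddim(X)=2\dim X$.
\end{Cor}

\subsection{Proof of Theorem \ref{thm:lower}}\label{subsect:prooflower}

Set $Y:=X\times X$. Fix arbitrary objects $F,G\in\Db(X)$ and set $D:=F\boxtimes G$. We have to show that $\cO_\Delta\notin\langle D\rangle_{2r}$, and we do this in three steps.

\subsubsection*{Step 1: the obstruction classes}

For a derivation $\partial$, consider the first order deformation
\[
\cY:=X_\partial\times_\C X
\]
of $Y$, in which only the first factor moves. Its class is $\xi=(\ks(\partial),0)\in H^1(Y,T_Y)$, which we regard as a morphism $\Omega_Y\to\cO_Y[1]$. For $E\in\Db(Y)$ with Atiyah class $\at(E)$, we define
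\[
o_\partial(E)\colon E\xrightarrow{\at(E)}E\otimes\Omega_Y[1]\xrightarrow{\mathrm{id}\otimes\xi}E[2].
\]
We need two properties of these classes.
\begin{itemize}
\item[(a)] The Atiyah class is natural, so $o_\partial(E')\circ f=f[2]\circ o_\partial(E)$ for every $f\colon E\to E'$.
\item[(b)] By the main theorem of Huybrechts--Thomas \cite{HT}, $o_\partial(E)=0$ if and only if $E$ is the derived restriction of a perfect complex on $\cY$.
\end{itemize}
We set
\[
\kappa_\partial:=o_\partial(\cO_\Delta)\in\Ext^2_Y(\cO_\Delta,\cO_\Delta)=\HH^2(X).
\]

\subsubsection*{Step 2: each obstruction class accounts for two steps}

\begin{Lem}\label{lem:weight}
For every derivation $\partial$ and every morphism $f\colon E\to\cO_\Delta$ with $E\in\langle D\rangle_2$, we have $\kappa_\partial\circ f=0$.
\end{Lem}

\begin{proof}
By (a), it is enough to prove that $o_\partial(E)=0$. By (a) again, this vanishing passes to direct summands. So we may assume that $E$ is the cone of a morphism
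\[
u\colon\bigoplus_iD[m_i]\to\bigoplus_jD[n_j]
\]
between finite direct sums.

In the notation of Remark \ref{rmk:retraction}, the perfect complex $\cD:=\rho^*F\boxtimes G$ on $\cY$ restricts to $D$. By the K\"unneth formula, a morphism $D\to D[m]$ is a finite sum of morphisms $a\boxtimes b$, with $a\colon F\to F[l]$ and $b\colon G\to G[m-l]$. Each $a\boxtimes b$ is the restriction of $\rho^*a\boxtimes b\colon\cD\to\cD[m]$. Applying this to the entries of $u$, we get a morphism
\[
\tilde u\colon\bigoplus_i\cD[m_i]\to\bigoplus_j\cD[n_j]
\]
which restricts to $u$. The cone of $\tilde u$ is a perfect complex on $\cY$ which restricts to $E$. Hence $o_\partial(E)=0$ by (b).
\end{proof}

\begin{Rem}\label{rmk:two}
The lift $\tilde u$ depends on how the entries of $u$ are written. Indeed, for $\lambda\in\C$, the lifts of $\lambda a\boxtimes b$ and of $a\boxtimes\lambda b$ differ by $\epsilon\,\partial(\lambda)\,\rho^*a\boxtimes b$. Thus relations between morphisms need not lift, and the argument does not extend to $\langle D\rangle_3$.
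\end{Rem}

\subsubsection*{Step 3: the product does not vanish}

\begin{Lem}\label{lem:product}
If $\ks(\partial_1)\cdots\ks(\partial_r)\neq0$, then the Yoneda product $\kappa_{\partial_r}\cdots\kappa_{\partial_1}\in\HH^{2r}(X)$ is non-zero.
\end{Lem}

\begin{proof}
Let $I$ be the ideal of the diagonal and let $\alpha\colon\cO_\Delta\to\Delta_*\Omega_X[1]$ be the class of
\[
0\to I/I^2\to\cO_Y/I^2\to\cO_\Delta\to0.
\]
Up to sign, $\at(\cO_\Delta)$ is the composition of $\alpha$ with the conormal map $I/I^2\to\Omega_Y|_\Delta=\Omega_X\oplus\Omega_X$, whose components are $\pm\mathrm{id}$. Therefore $\kappa_\partial=\pm\Delta_*(\ks(\partial))[1]\circ\alpha$. This means that
\[
\kappa_\partial=\pm I^{\mathrm{HKR}}(\ks(\partial)),
\]
where $I^{\mathrm{HKR}}\colon\HT^*(X)\to\HH^*(X)$ is the Hochschild--Kostant--Rosenberg isomorphism (see \cite{Ca}).

By a theorem stated by Kontsevich and proved by Calaque and Van den Bergh \cite{CV}, precomposing $I^{\mathrm{HKR}}$ with the contraction by the square root of the Todd class gives an isomorphism of algebras $I^{\mathrm K}\colon\HT^*(X)\to\HH^*(X)$. This contraction and its inverse change a class in $H^1(X,T_X)$ only by a class in $H^2(X,\cO_X)$. Thus $\kappa_{\partial_i}=\pm I^{\mathrm K}(\ks(\partial_i)+w_i)$ for some $w_i\in H^2(X,\cO_X)$, and
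\[
\kappa_{\partial_r}\cdots\kappa_{\partial_1}=\pm I^{\mathrm K}\Big(\prod_{i=1}^r\big(\ks(\partial_i)+w_i\big)\Big).
\]
The component in $H^r(X,\Lambda^rT_X)$ of the product on the right is $\ks(\partial_1)\cdots\ks(\partial_r)$, which is non-zero.
\end{proof}

Since $\langle D\rangle_2$ is closed under shifts, Lemma \ref{lem:weight} shows that the chain
\[
\cO_\Delta\xrightarrow{\kappa_{\partial_1}}\cO_\Delta[2]\xrightarrow{\kappa_{\partial_2}[2]}\cdots\longrightarrow\cO_\Delta[2r]
\]
satisfies the assumption of Lemma \ref{lem:ghost}. If $\cO_\Delta$ were in $\langle D\rangle_{2r}$, that lemma, applied to the identity of $\cO_\Delta$, would force the composition to vanish. This contradicts Lemma \ref{lem:product}, and Theorem \ref{thm:lower} is proved.

\section{Proof of the main results}\label{sect:proof}

We first check the criterion of Corollary \ref{cor:criterion} for the varieties in Theorem \ref{thm:A}. We then turn to varieties over $\Qbar$, for which Theorem \ref{thm:upper} gives a more general form of the upper bound in Theorem \ref{thm:B}.

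\subsection{Proof of Theorem \ref{thm:A}}\label{subsect:proofA}

In each case we exhibit $n$ Kodaira--Spencer classes with non-zero product.

\subsubsection*{Products of curves}

Let $X=C_1\times\dots\times C_n$ be as in (1). Each $C_i$ has genus $g_i\geq1$. Let $M_i$ be the fine moduli scheme over $\Qbar$ of curves of genus $g_i$ with a level $3$ structure, and with a marked point if $g_i=1$. Its tangent space at $C_i$ is $H^1(C_i,T_{C_i})$. The curves define a complex point $s$ of $M_1\times\dots\times M_n$. If $S$ is the smooth locus of the Zariski closure of $s$ over $\Qbar$, then the product of the universal curves puts us in Setup \ref{setup}.

Since $C_i$ is not defined over $\Qbar$, the projection $S\to M_i$ is not constant. As $s$ lies over the generic point, the differential of this projection at $s$ is non-zero. Choose a tangent vector outside the kernels of these $n$ differentials. Its Kodaira--Spencer class is $v=v_1+\dots+v_n$, where $v_i$ is the pull-back of a non-zero class in $H^1(C_i,T_{C_i})$. The $v_i$ commute and $v_i^2=0$. Hence $v^n=n!\,v_1\cdots v_n$, which is non-zero by the K\"unneth formula.

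\subsubsection*{Abelian varieties}

Let $X$ be as in (2) and put $V:=H^0(X,T_X)$. Then $\HT^*(X)$ is the exterior algebra on $V\oplus H^1(X,\cO_X)$. The $n$-th power of a tensor $v\in H^1(X,T_X)=V\otimes H^1(X,\cO_X)$ is $\pm n!\det(v)$. The polarization identifies $H^1(X,\cO_X)$ with $V$. For the universal family over the moduli space with level structure, the image of the Kodaira--Spencer map is then the space of symmetric tensors. This space contains tensors of rank $n$.

\subsubsection*{Hypersurfaces}

It costs nothing more to treat Fano hypersurfaces as well. When $d\geq n+2$, the following statement has $r=n$ and gives (3).

\begin{Prop}\label{prop:hypersurfaces}
Let $X\subset\PP^{n+1}$ be a very general hypersurface of degree $d\geq3$. Set $c:=\lceil(n+2)/d\rceil$ and $r:=n+2-2c$. Then $\Ddim(X)\geq2r$.
\end{Prop}

\begin{proof}
We may assume $r\geq1$. We take for $S$ the space of equations of smooth hypersurfaces. The Jacobian ring $J$ of $X$ is generated in degree one, and $J_i\neq0$ exactly when $0\leq i\leq(n+2)(d-2)$. By Griffiths' theory \cite[Chapter 6]{Vo}, there are isomorphisms
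\[
H^q(X,\Omega^{n-q}_X)_{\mathrm{prim}}\cong J_{(q+1)d-n-2}.
\]
Under them, contraction with the Kodaira--Spencer class of a form $g$ of degree $d$ is multiplication by $g$, up to a non-zero constant.

Set $a:=cd-n-2\geq0$. Then $a+rd=(n+2)(d-2)-a$, so some monomial of degree $a+rd$ is non-zero in $J$. Write it as $h\,g_1\cdots g_r$, with $\deg h=a$ and $\deg g_i=d$. The product of the Kodaira--Spencer classes of $g_1,\dots,g_r$ acts non-trivially on the class in $H^{c-1}(X,\Omega_X^{n-c+1})$ given by $h$. Hence this product is non-zero, and Corollary \ref{cor:criterion} applies.
\end{proof}

\subsubsection*{Ample divisors}

Let $W$ be the ambient variety in (4). Put $L:=\cO_W(mH)$, let $X\in|L|$ be smooth, and put $N:=L|_X$. Let $e\in H^1(X,T_X\otimes N^{-1})$ be the class of the normal bundle sequence. The Kodaira--Spencer class of $g\in H^0(W,L)$ is $e\cdot g$. So we have to show that the composition
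\begin{equation}\label{eqn:chain}
H^0(W,L)^{\otimes n}\to H^0(X,N^n)\xrightarrow{e}H^1(X,T_X\otimes N^{n-1})\xrightarrow{e}\cdots\xrightarrow{e}H^n(X,\Lambda^nT_X)
\end{equation}
is non-zero for $m\gg0$. We estimate the dimension of the cokernel of each map, with bounds independent of $X$. Set $\nu:=H^{n+1}/(n+1)!$.

For $m\gg0$ the multiplication $H^0(W,L)^{\otimes n}\to H^0(W,L^n)$ is surjective. Thus the cokernel of the first map has dimension at most $h^1(W,L^{n-1})$, which is bounded in $m$. For $1\leq j\leq n$, the $j$-th multiplication by $e$ is, up to sign, a connecting map of the sequence
\[
0\to\Lambda^jT_X\otimes N^{n-j}\to\Lambda^jT_W|_X\otimes N^{n-j}\to\Lambda^{j-1}T_X\otimes N^{n-j+1}\to0.
\]
Its cokernel therefore has dimension at most
\[
h^j(X,\Lambda^jT_W|_X\otimes N^{n-j})\leq h^j(W,\Lambda^jT_W\otimes L^{n-j})+h^{j+1}(W,\Lambda^jT_W\otimes L^{n-j-1}).
\]
For $j<n$, the right hand side is bounded in $m$ by Serre vanishing. For $j=n$, it is $(n+1)\nu m^{n+1}+O(m^n)$, by Serre duality and Riemann--Roch. So the cokernel of \eqref{eqn:chain} has dimension at most $(n+1)\nu m^{n+1}+O(m^n)$. On the other hand,
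\[
h^n(X,\Lambda^nT_X)=h^0\big(X,(\omega_W^2\otimes L^2)|_X\big)=(2^{n+1}-1)\nu m^{n+1}+O(m^n).
\]
Since $2^{n+1}-1>n+1$, the map \eqref{eqn:chain} is non-zero for $m\gg0$. This completes the proof of Theorem \ref{thm:A}.

\begin{Rem}\label{rmk:Fano}
Fano varieties and rational varieties can also come close to the upper bound in \eqref{eqn:bounds}. Let $n\geq3$. By Proposition \ref{prop:hypersurfaces}, a very general hypersurface of degree $n+1$ in $\PP^{n+1}$ has diagonal dimension at least $2n-4$. The same bound holds for the blow-up of $\PP^n$ along a very general hypersurface $Z$ of degree $n$ in a hyperplane. Indeed, $\Ddim(Z)=2n-4$, and $\Db(Z)$ embeds in the derived category of the blow-up by a Fourier--Mukai functor.
\end{Rem}

\subsection{Proof of Theorem \ref{thm:B}}\label{subsect:proofB}

Belyi's theorem \cite{Bel} says that a curve defined over $\Qbar$ has a non-constant map to $\PP^1$ which is unramified outside $\{0,1,\infty\}$. We use it as follows.

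\begin{Prop}\label{prop:Belyi}
If a curve $C$ is defined over $\Qbar$, then $\Db(C)\prec\Db(A_2)\otimes\Db(A_{m-1})$ for some $m\geq6$.
\end{Prop}

\begin{proof}
By Lemma \ref{lem:covers} (1), we may replace $C$ by a cover and assume that its genus is positive. Let $\beta\colon C\to\PP^1$ be a Belyi map. Let $j\colon\PP^1\to\PP^1$ be the quotient by the group $S_3$ of automorphisms permuting $0,1,\infty$. This map has three branch points. One of them is the image of $\{0,1,\infty\}$, and over the other two the ramification indices are $2$ and $3$ respectively.

The composition $j\circ\beta$ has the same three branch points. As $\beta$ is unramified outside $\{0,1,\infty\}$, all the ramification indices over the second point are still $2$, and all those over the third are still $3$. Let $\widetilde C\to\PP^1$ be the Galois closure of $j\circ\beta$, with group $\Gamma$. Its ramification index over a point is the least common multiple of those of $j\circ\beta$. Hence
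\[
[\widetilde C/\Gamma]\cong\XX_{(2,3,m)}
\]
for some $m\geq2$. Since $\widetilde C$ has positive genus, the Riemann--Hurwitz formula gives $\frac12+\frac13+\frac1m\leq1$. By Lemma \ref{lem:covers} and Proposition \ref{prop:Fermat},
\[
\Db(C)\prec\Db(\widetilde C)\prec\Db(\XX_{(2,3,m)})\prec\Db(A_1)\otimes\Db(A_2)\otimes\Db(A_{m-1}).
\]
The path algebra of $A_1$ is $\C$, so the first factor can be dropped.
\end{proof}

\begin{Thm}\label{thm:upper}
Let $X$ be a variety of dimension $n$.
\begin{itemize}
\item[{\rm (1)}] If there is a surjective morphism $C_1\times\dots\times C_n\to X$, where the curves $C_i$ are defined over $\Qbar$, then $\Ddim(X)\leq n+\lceil n/2\rceil$. This applies to all abelian varieties defined over $\Qbar$.
\item[{\rm (2)}] If $X\subset\PP^{n+1}$ is the Fermat hypersurface of degree $d\geq n+2$, then $\Ddim(X)\leq n+2$.
\end{itemize}
\end{Thm}

\begin{proof}
In case (1), Lemma \ref{lem:covers} (1) and Proposition \ref{prop:Belyi} give
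\[
\Db(X)\prec\Db(C_1)\otimes\dots\otimes\Db(C_n)\prec\Db(A_2)^{\otimes n}\otimes\Db(A_{m_1-1})\otimes\dots\otimes\Db(A_{m_n-1}).
\]
The algebra of the commutative square is tilted of type $D_4$, so $\Db(A_2)\otimes\Db(A_2)\cong\Db(D_4)$. If we group the factors $\Db(A_2)$ in pairs, the right hand side becomes a tensor product of $\lceil n/2\rceil+n$ derived categories of Dynkin quivers. The bound now follows from Lemma \ref{lem:formal}.

If $X$ is an abelian variety over $\Qbar$, choose a smooth curve $C\subseteq X$ over $\Qbar$ which contains the origin and generates $X$. The irreducible subvarieties $C\subseteq C+C\subseteq\cdots$ grow strictly until they reach $X$. Thus the sum map $C^n\to X$ is surjective.

In case (2), the quotient stack of $X$ by $\mu_d^{n+2}/\mu_d$ is $\XX_{(d,\dots,d)}$. Lemma \ref{lem:covers} (2) and Proposition \ref{prop:Fermat} give $\Db(X)\prec\Db(A_{d-1})^{\otimes(n+2)}$, and we conclude in the same way.
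\end{proof}

Theorem \ref{thm:B} now follows. The implication from (1) to (2) is Theorem \ref{thm:upper} (1). Condition (2) implies (3) because $n\geq2$. Finally, (3) implies (1) by Theorem \ref{thm:A} (1).

\begin{Cor}\label{cor:families}
The diagonal dimension of complex varieties is not additive under products. Moreover, it is not a constructible function in smooth projective families, and it is neither upper nor lower semicontinuous, even in the analytic topology.
\end{Cor}

\begin{proof}
Consider the Legendre family $E_\lambda$, for $\lambda\in\C\setminus\{0,1\}$. By \cite{Ol}, every $E_\lambda$ has diagonal dimension $2$. By Theorem \ref{thm:B} and \eqref{eqn:bounds}, the diagonal dimension of $E_\lambda\times E_\lambda$ is at most $3$ when $\lambda$ is algebraic, and it is $4$ when $\lambda$ is transcendental. Both sets of parameters are dense.
\end{proof}

\subsection{An application to K3 surfaces}\label{subsect:K3}

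When the canonical bundle is trivial, the morphism in Theorem \ref{thm:upper} (1) can be replaced by a correspondence.

\begin{Prop}\label{prop:CY}
Let $X$ be an $n$-dimensional variety with $\omega_X\cong\cO_X$ and let $Y$ be any variety. Assume that there is an algebraic class $\gamma\in H^*(Y\times X,\Q)$ such that $\gamma_*H^*(Y,\C)$ contains $H^{n,0}(X)$. Then $\Db(X)\prec\Db(Y)$.
\end{Prop}

\begin{proof}
The class $\gamma$ is a rational linear combination of Mukai vectors of objects of $\Db(Y\times X)$. The cohomological action of a Fourier--Mukai functor preserves the grading of $\bigoplus H^{p,q}$ by $p-q$. By \cite[Theorem 1.2]{MS}, it is identified with the action on Hochschild homology. Hence there is a Fourier--Mukai functor $\Psi\colon\Db(Y)\to\Db(X)$ for which
\[
\Psi_*\colon\HH_n(Y)\to\HH_n(X)=\Hom(\Delta_*\omega_X^{-1},\cO_\Delta)
\]
is non-zero. Let $\Phi$ be the right adjoint of $\Psi$. By the definition of the push-forward in \cite{CW}, every morphism in the image of $\Psi_*$ factors through the counit from the kernel of $\Psi\circ\Phi$ to $\cO_\Delta$. Since $\omega_X$ is trivial, a non-zero morphism $\Delta_*\omega_X^{-1}\to\cO_\Delta$ is an isomorphism. So the counit is a split epimorphism.
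\end{proof}

Let $X$ be a K3 surface. The Kuga--Satake construction provides an abelian variety $A$ and an embedding of Hodge structures of the transcendental part of $H^2(X,\Q)$ into $H^1(A,\Q)\otimes H^1(A,\Q)$. If $X$ is defined over $\Qbar$, then so is $A$ (see \cite{An}).

\begin{Cor}\label{cor:K3}
Let $X$ be a polarized K3 surface.
\begin{itemize}
\item[{\rm (1)}] If $X$ is very general, then $\Ddim(X)=4$.
\item[{\rm (2)}] If $X$ is defined over $\Qbar$ and its Kuga--Satake embedding is induced by an algebraic cycle, then $\Ddim(X)\leq3$.
\end{itemize}
\end{Cor}

\begin{proof}
By Serre duality, the product on the $20$-dimensional space $H^1(X,T_X)$, with values in $H^2(X,\Lambda^2T_X)\cong\C$, is non-degenerate. The polarized deformations form a hyperplane, which cannot be isotropic. Thus (1) follows from Corollary \ref{cor:criterion}.

For (2), let $C\subseteq A$ be a smooth curve over $\Qbar$ which contains the origin and generates $A$. The restriction $H^1(A,\Q)\to H^1(C,\Q)$ is injective. So we get an algebraic correspondence from $X$ to $C\times C$ which is non-zero on $H^{0,2}(X)$. The image of its transpose contains $H^{2,0}(X)$. By Proposition \ref{prop:CY}, we have $\Db(X)\prec\Db(C\times C)$, and Theorem \ref{thm:B} gives the bound.
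\end{proof}

The algebraicity assumed in (2) has been announced for all K3 surfaces in the recent preprint \cite{OAI}. Granting that result, every K3 surface over a number field has diagonal dimension at most $3$ over $\C$. Theorems \ref{thm:A} and \ref{thm:B} do not depend on it.

\begin{thebibliography}{99}

\bibitem{An} Y.~Andr\'e, \emph{On the Shafarevich and Tate conjectures for hyperk\"ahler varieties}, Math. Ann. \textbf{305} (1996).

\bibitem{BF} M.~Ballard, D.~Favero, \emph{Hochschild dimensions of tilting objects}, Int. Math. Res. Not. (2012).

\bibitem{BFK1} M.~Ballard, D.~Favero, L.~Katzarkov, \emph{A category of kernels for equivariant factorizations and its implications for Hodge theory}, Publ. Math. IH\'ES \textbf{120} (2014).

\bibitem{BFK2} M.~Ballard, D.~Favero, L.~Katzarkov, \emph{A category of kernels for equivariant factorizations, II: further implications}, J. Math. Pures Appl. \textbf{102} (2014).

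\bibitem{Bei} A.~Beilinson, \emph{Coherent sheaves on $\PP^n$ and problems of linear algebra}, Funct. Anal. Appl. \textbf{12} (1978).

\bibitem{Bel} G.~Belyi, \emph{On Galois extensions of a maximal cyclotomic field}, Math. USSR-Izv. \textbf{14} (1980).

\bibitem{CV} D.~Calaque, M.~Van den Bergh, \emph{Hochschild cohomology and Atiyah classes}, Adv. Math. \textbf{224} (2010).

\bibitem{Ca} A.~C\u{a}ld\u{a}raru, \emph{The Mukai pairing, II: the Hochschild--Kostant--Rosenberg isomorphism}, Adv. Math. \textbf{194} (2005).

\bibitem{CW} A.~C\u{a}ld\u{a}raru, S.~Willerton, \emph{The Mukai pairing, I: a categorical approach}, New York J. Math. \textbf{16} (2010).

\bibitem{EL} A.~Elagin, V.~Lunts, \emph{Three notions of dimension for triangulated categories}, J. Algebra \textbf{569} (2021).

\bibitem{FaHu} E.~Fadell, S.~Husseini, \emph{Category weight and Steenrod operations}, Bol. Soc. Mat. Mexicana \textbf{37} (1992).

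\bibitem{FH} D.~Favero, J.~Huang, \emph{Rouquier dimension is Krull dimension for normal toric varieties}, Eur. J. Math. \textbf{9} (2023).

\bibitem{FU} M.~Futaki, K.~Ueda, \emph{Homological mirror symmetry for Brieskorn--Pham singularities}, Selecta Math. \textbf{17} (2011).

\bibitem{GL} W.~Geigle, H.~Lenzing, \emph{A class of weighted projective curves arising in representation theory of finite dimensional algebras}, in: Lecture Notes in Math. \textbf{1273}, Springer (1987).

\bibitem{GG} M.~Green, P.~Griffiths, \emph{On the tangent space to the space of algebraic cycles on a smooth algebraic variety}, Ann. of Math. Stud. \textbf{157}, Princeton University Press (2005).

\bibitem{HHL} A.~Hanlon, J.~Hicks, O.~Lazarev, \emph{Resolutions of toric subvarieties by line bundles and applications}, Forum Math. Pi \textbf{12} (2024).

\bibitem{HIMO} M.~Herschend, O.~Iyama, H.~Minamoto, S.~Oppermann, \emph{Representation theory of Geigle--Lenzing complete intersections}, Mem. Amer. Math. Soc. \textbf{285} (2023).

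\bibitem{HT} D.~Huybrechts, R.~Thomas, \emph{Deformation-obstruction theory for complexes via Atiyah and Kodaira--Spencer classes}, Math. Ann. \textbf{346} (2010); erratum, Math. Ann. \textbf{358} (2014).

\bibitem{KLM} D.~Kussin, H.~Lenzing, H.~Meltzer, \emph{Triangle singularities, ADE-chains, and weighted projective lines}, Adv. Math. \textbf{237} (2013).

\bibitem{MS} E.~Macr\`i, P.~Stellari, \emph{Infinitesimal derived Torelli theorem for K3 surfaces}, with an appendix by S.~Mehrotra, Int. Math. Res. Not. (2009).

\bibitem{Ol} N.~Olander, \emph{The diagonal dimension of curves}, arXiv preprint.

\bibitem{OAI} OpenAI, \emph{Algebraicity of Kuga--Satake correspondences for K3 surfaces}, preprint (2026), \url{github.com/openai/math}.

\bibitem{Or} D.~Orlov, \emph{Derived categories of coherent sheaves and triangulated categories of singularities}, in: Algebra, arithmetic, and geometry, Vol.~II, Progr. Math. \textbf{270}, Birkh\"auser (2009).

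\bibitem{Ro} R.~Rouquier, \emph{Dimensions of triangulated categories}, J. K-Theory \textbf{1} (2008).

\bibitem{RO} Y.~Rudyak, J.~Oprea, \emph{On the Lusternik--Schnirelmann category of symplectic manifolds and the Arnold conjecture}, Math. Z. \textbf{230} (1999).

\bibitem{To} B.~To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. \textbf{167} (2007).

\bibitem{Vo} C.~Voisin, \emph{Hodge theory and complex algebraic geometry II}, Cambridge University Press (2003).

\end{thebibliography}

\end{document}
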